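\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\e{\epsilon}
\def\p{\partial}
\def\ud{\,\mathrm{d}}
\def\ue{\mathrm{e}}
\def\s{\mathbb{S}^2}
\def\T{\mathcal{T}}
\def\K{\mathcal{K}}
\def\R{\mathcal{R}}
\def\uu{\mathcal{U}^B}
\def\ui{\mathcal{U}^I}
\def\Os{O_{\ast}}
\newcommand{\nm}[1]{\left\Vert#1\right\Vert_{L^\infty}}
\newcommand{\step}[1]{\par\medskip\noindent #1\par\nopagebreak\noindent\ignorespaces}

\begin{document}

\title{A Short Proof of the Diffusive Limit of\\ Transport Equation in Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the steady and unsteady neutron transport equations with in-flow data in a 3D convex domain of positive curvature. L.~Wu proved that, for small Knudsen number $\e$, the solution is approximated in $L^\infty$ by a solution of the Laplace or heat equation, a boundary layer with geometric correction and, in the unsteady case, an initial layer. His error bounds are $\e^{\frac13-}$ and $\e^{\frac16-}$. We give a short proof of both theorems. It needs only Lipschitz data and gives the optimal error $\e$ up to a logarithmic factor.

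There are three ingredients: (1) a logarithmic barrier for the velocity average; (2) the flat Milne problem; (3) a comparison of exit times. No energy estimate, higher-order expansion or derivative of the corrected boundary layer is used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem Presentation}

Let $\Omega\subset\mathbb R^3$ be a bounded convex domain with $C^3$ boundary, outward unit normal $\nu$, and finite principal radii of curvature $R_1,R_2$. The in-flow boundary and the velocity average are
\[
\Gamma^-=\{(y,w)\in\p\Omega\times\s:\ w\cdot\nu(y)<0\},\qquad
\bar u=\frac1{4\pi}\int_{\s}u\ud w .
\]
The steady neutron transport equation with Knudsen number $\e$ reads
\begin{equation}\label{steady}
\begin{cases}
\e w\cdot\nabla_xu^\e+u^\e-\bar u^\e=0&\text{in }\Omega\times\s,\\
u^\e=g&\text{on }\Gamma^-,
\end{cases}
\end{equation}
and the unsteady one reads
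\begin{equation}\label{unsteady}
\begin{cases}
\e^2\p_tu^\e+\e w\cdot\nabla_xu^\e+u^\e-\bar u^\e=0&\text{in }\mathbb R^+\times\Omega\times\s,\\
u^\e=h&\text{at }t=0,\\
u^\e=g&\text{on }\mathbb R^+\times\Gamma^-.
\end{cases}
\end{equation}
In \eqref{unsteady} the data are subject to the compatibility condition
\begin{equation}\label{compat}
g(0,y,w)=h(y,w)=\bar h(y)\quad\text{for }(y,w)\in\Gamma^-.
\end{equation}
The goal is to describe $u^\e$ as $\e\to0$, uniformly up to the boundary and the grazing directions.

\subsection{Background and Methods}

\subsubsection{Classical Approach}

The formal expansion goes back to Larsen and Keller \cite{LK}, and the rigorous theory to Bensoussan, Lions and Papanicolaou \cite{BLP} and Bardos, Santos and Sentis \cite{BSS}. In these works the boundary layer solves the flat Milne problem, whose limit at infinity supplies the Dirichlet data of the interior solution.

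\subsubsection{Geometric Correction}

Wu and Guo \cite{WG} found that in a disk the flat layer can miss the solution by $O(1)$ near grazing directions, and they repaired it with a curvature term. General convex domains followed in \cite{GW2,GW3} for diffusive boundary, and in \cite{W2} for in-flow boundary in 2D.

The theorems reproved here are those of Wu \cite{W}; see also \cite{WP}. That proof uses an $L^2$--$L^{2m}$--$L^\infty$ remainder estimate which loses more than two powers of $\e$. To pay for the loss, it splits the boundary data into regular and singular parts and expands the regular layer to the next order. This in turn requires weighted bounds on first and second derivatives of the corrected layer.

\subsubsection{Other Approaches}

Li, Lu and Sun \cite{LLS} showed that in a disk the flat and corrected layers have the same end state up to $O(\e^{2/3})$. Guo and Wu \cite{GW} and Ouyang \cite{O} used a flat layer to prove $L^2$ limits without convexity.

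The closest work in method is that of Dematt\`e and Vel\'azquez \cite{DV}. They apply the maximum principle and supersolutions to the integral equation for $\bar u^\e$ in a convex domain, compare with the flat problem, and obtain convergence on compact subsets. Ouyang and Wu \cite{OW} use comparison and barriers, including a growing barrier for uniqueness, to prove an $L^\infty$ expansion in convex polygons. None of these results gives the $L^\infty$ theorems of \cite{W}.

\subsubsection{Barrier and Exit Times (Current Paper)}

Like \cite{DV}, we work with the velocity average, and like \cite{LLS}, we compare the corrected layer with the flat one. The proof rests on three observations.
\begin{itemize}
\item By convexity, the rescaled distance $\eta$ to the boundary is concave along characteristics. Hence $2+\ln(1+\eta)$ is a supersolution, and a defect $A(1+\eta)^{-2}$ causes an error of only $CA|\ln\e|$. The same barrier serves the transport equation and both Milne problems.
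\item Up to logarithms, curvature changes the exit time by $\e/|w\cdot\nu|$, an error that averages to almost $\e$. So the flat layer gives the correct \emph{average}, both for the transport equation and for the corrected Milne problem.
\item Each solution is recovered from its average by one integration along a characteristic. It then remains to check that the true and corrected characteristics exit at nearly the same time.
\end{itemize}
Logarithmic Lyapunov functions are familiar from random walks on a half-line (cf.\ \cite{La}). The facts we need about the flat Milne problem are classical \cite{BLP,BSS}; we reprove them by Doeblin's oscillation argument and elementary velocity averaging. The barriers for the Laplace and heat equations, and the quadratic supersolution used for time decay, are also of a standard type.

\subsection{Main Theorem}

For $x\in\Omega$, let $y$ be a nearest boundary point and $\varsigma_1,\varsigma_2$ orthonormal principal directions at $y$. Write
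\[
x=y-\e\eta\nu(y),\qquad
w=-\sin\phi\,\nu(y)+\cos\phi\,(\sin\psi\,\varsigma_1+\cos\psi\,\varsigma_2),\qquad
\mu=\sin\phi=-w\cdot\nu(y),
\]
with $|\phi|\le\frac\pi2$. Fix $0<n<1$ and put $L=\e^{-n}$; this covers the values $0<n\le\frac12$ in \cite{W}. For each $y$, let $f^\e_y(\eta,w)$ solve the $\e$-Milne problem with geometric correction on $0\le\eta\le L$:
\begin{equation}\label{milne}
\begin{cases}
\sin\phi\,\p_\eta f^\e_y+F\cos\phi\,\p_\phi f^\e_y+f^\e_y-\bar f^\e_y=0,\\
f^\e_y(0,w)=g(y,w)\quad\text{for }\sin\phi>0,\\
f^\e_y(L,\phi,\psi)=f^\e_y(L,-\phi,\psi),
\end{cases}
\qquad
F=-\e\left(\frac{\sin^2\psi}{R_1-\e\eta}+\frac{\cos^2\psi}{R_2-\e\eta}\right).
\end{equation}
As in \cite{W}, the Dirichlet data and the boundary layer are
\begin{equation}\label{layer}
D(y)=\frac3{4\pi}\int_{\s}\mu^2f^\e_y(L,w)\ud w,\qquad
\uu(x,w)=\mathbf 1_{\{\eta\le L\}}\big(f^\e_y(\eta,w)-D(y)\big).
\end{equation}
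Thus $\uu$ solves \eqref{milne} with in-flow data $g-D$. In the unsteady problem, $t$ enters \eqref{milne} and \eqref{layer} as a parameter. Below, $N$ is an absolute constant and $\e$ is sufficiently small.

\subsubsection{Steady Problem}

\begin{theorem}[Steady Diffusive Limit]\label{main1}
Let $g$ be Lipschitz on $\Gamma^-$. Then \eqref{steady} has a unique solution $u^\e\in L^\infty(\Omega\times\s)$, and
\[
\nm{u^\e-U-\uu}\le C\e|\ln\e|^N,
\]
where $\Delta_xU=0$ in $\Omega$ and $U=D$ on $\p\Omega$.
\end{theorem}

This contains \cite[Theorem 1.3.1]{W}, where $g$ is $C^3$ and the bound is $C(\delta)\e^{\frac13-\delta}$.

\subsubsection{Unsteady Problem}

\begin{theorem}[Unsteady Diffusive Limit]\label{main2}
Let $h\in C(\overline\Omega\times\s)$. Let $g$ be Lipschitz on $[0,\infty)\times\Gamma^-$, with $|g|\le C\ue^{-Kt}$ for some $K\ge0$, and assume \eqref{compat}. Then \eqref{unsteady} has a unique solution $u^\e\in L^\infty(\mathbb R^+\times\Omega\times\s)$. Let $U$ solve
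\begin{equation}\label{heat}
\p_tU-\tfrac13\Delta_xU=0\ \text{ in }\mathbb R^+\times\Omega,\qquad U|_{t=0}=\bar h,\qquad U|_{\p\Omega}=D,
\end{equation}
and put $\tau=t/\e^2$, $\ui=\ue^{-\tau}(h-\bar h)$ and $\R=u^\e-U-\ui-\uu$. There is $K_0\in[0,K]$, positive if $K$ is, such that
\[
\lim_{\e\to0}\nm{\ue^{K_0t}\R}=0 .
\]
If $h$ is Lipschitz, then moreover
\[
\nm{\R}\le C\e|\ln\e|^N,\qquad \nm{\ue^{K_0t}\R}\le C\e^{\frac12}|\ln\e|^N .
\]
\end{theorem}

\begin{remark}\label{conventions}
This contains \cite[Theorem 1.3.3]{W} and improves the rate $\e^{\frac16-\delta}$ of \cite[\S3.3.6]{W}. On the following points the displayed statements of \cite{W} differ from its proofs, and we follow the proofs.
\begin{enumerate}
\item Finiteness of $R_1,R_2$ is used tacitly in \cite[\S2.3.1]{W}. Without it Theorem \ref{main1} is false (Remark \ref{sharp1}).
\item The second equality in \eqref{compat} is used in \cite[\S3.3.5]{W}, where it is presented as a consequence of the first. It is an independent condition, and it is necessary for the conclusion (Remark \ref{sharp2}).
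\item The decay of $g$ is assumed in \cite[\S3.3.6]{W}. The proof of the rate there also differentiates $h$. For merely continuous $h$ there is no algebraic rate (Remark \ref{sharp2}).
\item The coefficient $\frac13$ in \eqref{heat} and the factor $\e$ in $F$ are those derived in \cite[\S3.1]{W}. They are omitted in the display of the unsteady theorem.
\end{enumerate}
\end{remark}

\subsection{Notation and Convention}

Constants $C,c>0$ may depend on $\Omega$, $n$ and the data, but not on $\e$. We write $a=\Os(b)$ if $|a|\le C|\ln\e|^Nb$ for some absolute $N$, and set
\[
\Lambda=|\ln\e|^2,\qquad \ell=\operatorname{diam}\Omega,\qquad
\omega(a)=\int_0^1\min\{1,a/\mu\}\ud\mu .
\]
Then $3\Lambda<L$, and $\ue^{-\kappa\Lambda}=O(\e^3)$ for each fixed $\kappa>0$. The function $\omega$ is nondecreasing and equals $a(1+|\ln a|)$ for $a\le1$, so $\omega(\Os(\e))=\Os(\e)$. We extend $g$ to all $w\in\s$ as a bounded Lipschitz function. Under the velocity average, $\mu$ is uniformly distributed on $[-1,1]$.

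We quote only the following textbook facts.
\begin{enumerate}
\item[(F1)] The signed distance $d$ to $\p\Omega$, positive inside, is $C^3$ near $\p\Omega$. At $y-a\nu(y)$ one has $\nabla d=-\nu(y)$ and $\nabla^2d=-\sum_k\varsigma_k\otimes\varsigma_k/(R_k-a)$. See \cite[\S14.6]{GT}.
\item[(F2)] The Laplace and heat equations in $\Omega$, with continuous data on the (parabolic) boundary, have unique solutions continuous up to that boundary, and obey the comparison principle. Harmonic functions have the mean value property. See \cite[Ch.~2]{GT} and \cite[Ch.~2--3]{Fr}.
\item[(F3)] If $\p_tV=\frac13\Delta V$ in $Q_a=(t-a^2,t]\times B(x,a)$, then $|\p_t^j\nabla^kV|\le C_{jk}a^{-2j-k}\operatorname{osc}_{Q_a}V$ in $Q_{a/2}$ for $j+k\ge1$. This includes harmonic $V$. See \cite[\S2.3]{Ev}.
\end{enumerate}

Section \ref{sec2} treats the steady problem and Section \ref{sec3} the unsteady one. Section \ref{sec4} supplies the basic properties of the Milne problems; it relies only on Sections \ref{sec:mild} and \ref{sec:rem}.

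\section{Steady Neutron Transport Equation}\label{sec2}

\subsection{Asymptotic Expansions}

\subsubsection{Mild Formulation}\label{sec:mild}

Besides \eqref{steady} and \eqref{milne}, we use the flat Milne problem
\begin{equation}\label{flat}
\mu\,\p_\eta f^0_y+f^0_y-\bar f^0_y=0\ \text{ for }\eta>0,\qquad f^0_y(0,w)=g(y,w)\ \text{ for }\mu>0 .
\end{equation}
Along the backward characteristics of \eqref{flat}, \eqref{steady} and \eqref{milne}, the normal variable is, respectively,
\[
\eta_0(s)=\eta-\mu s,\qquad \eta_1(s)=\e^{-1}d(x-\e sw),\qquad \eta_2(s).
\]
Here $\eta_2'=-\sin\phi_2$ and $\phi_2'=-F(\eta_2,\psi)\cos\phi_2$, with initial value $(\eta,\phi)$. The angle $\psi$ is constant, and $\phi_2$ is replaced by $-\phi_2$ when $\eta_2$ hits $L$. The exit times are $\sigma_i=\inf\{s>0:\eta_i(s)<0\}\in[0,\infty]$. In all three cases,
\begin{equation}\label{concave}
\eta_i(s)\le\eta-\mu s\quad\text{for }0\le s<\sigma_i .
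\end{equation}
For $i=1$ this holds because $\Omega$ lies on one side of its tangent plane at $y$. For $i=2$ it holds because $\eta_2''=F\cos^2\phi_2\le0$ and reflection lowers the slope.

Let $z$ denote the position variable ($x$ or $\eta$), $z(s)$ the backward characteristic from $(z,w)$, and $\sigma$ its exit time. Let $\gamma(z,w)$ be the value of the data at its end. By a solution of any of our problems we mean, as usual, a bounded measurable $u$ satisfying the integrated equation
\begin{equation}\label{mild}
u=\ue^{-\sigma}\gamma+\T[\bar u],\qquad
\T[\rho](z,w)=\int_0^\sigma\ue^{-s}\rho(z(s))\ud s .
\end{equation}
The operator $\K[\rho]=\overline{\T[\rho]}$ is positive, and $\K[1]=1-\overline{\ue^{-\sigma}}$.

\subsubsection{Matching Procedure}

Put $q_y=\bar f^0_y$. Theorem \ref{thm:flat} provides $\kappa>0$ and a Lipschitz function $D_0$ on $\p\Omega$ such that
\begin{equation}\label{q}
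|q_y(\eta)-D_0(y)|\le C\ue^{-\kappa\eta},\qquad
|q_y(\eta)-q_{y'}(\eta')|\le C|y-y'|+C\omega(|\eta-\eta'|).
\end{equation}
Let $U_0$ be the harmonic function with boundary values $D_0$. Our approximation of $\bar u^\e$ is
\begin{equation}\label{ansatz}
\rho^\e(x)=U_0(x)+\mathbf 1_{\{\eta\le3\Lambda\}}\big(q_y(\eta)-D_0(y)\big).
\end{equation}

\subsection{Remainder Estimate}\label{sec:rem}

Let $\Phi(r)=2+\ln(1+r)$ for $r\ge0$, and $\Phi(r)=0$ for $r<0$.

\begin{lemma}[Barrier]\label{lem:barrier}
If the characteristics satisfy \eqref{concave}, then $r=\eta$ satisfies
\begin{equation}\label{barrier}
\K[\Phi(r)]\le\Phi(r)-c_0(1+r)^{-2}
\end{equation}
with an absolute constant $c_0>0$.
\end{lemma}

\begin{proof}
The function $\Phi$ is nonnegative and nondecreasing. Using \eqref{concave} and pairing $\mu$ with $-\mu$, we get
\[
\K[\Phi(\eta)]-\Phi(\eta)\le\frac12\int_0^1\!\!\int_0^\infty\ue^{-s}\big[\Phi(\eta+\mu s)+\Phi(\eta-\mu s)-2\Phi(\eta)\big]\ud s\ud\mu .
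\]
Put $a=\mu s/(1+\eta)$. For $s\le\eta/\mu$, the bracket equals $\ln(1-a^2)\le-a^2$. For $s>\eta/\mu$, it equals $\ln(1+a)-\Phi(\eta)\le a-2$, and
\[
\int_{\eta/\mu}^\infty\ue^{-s}(a-2)\ud s=\ue^{-\eta/\mu}\Big(\frac{\eta+\mu}{1+\eta}-2\Big)\le-\int_{\eta/\mu}^\infty\ue^{-s}\ud s .
\]
Since $\min\{1,a^2\}\ge(1+\eta)^{-2}\min\{1,\mu^2s^2\}$, we may take $c_0=\frac12\int_0^1\int_0^\infty\ue^{-s}\min\{1,\mu^2s^2\}\ud s\ud\mu$.
\end{proof}

\begin{theorem}\label{thm:rem}
Suppose that a function $r(z)\ge0$ satisfies \eqref{barrier}.
\begin{enumerate}
\item[(i)] If $\rho$ is bounded, $A\ge0$ and $\rho\le\K[\rho]+A(1+r)^{-2}$, then $\rho\le c_0^{-1}A\Phi(r)$.
\item[(ii)] For bounded $\gamma$, \eqref{mild} has a unique solution, and $\inf\gamma\le u\le\sup\gamma$.
\item[(iii)] Assume $r\le C/\e$. Let $\rho$ be bounded and $v=\ue^{-\sigma}\gamma+\T[\rho]$. If
\begin{equation}\label{defect}
\bar v-\rho=\Os(\e)\ \text{ for }r\le2\Lambda,\qquad
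\bar v-\rho=\Os(\e r^{-2})\ \text{ for }r\ge2\Lambda,
\end{equation}
then $u=v+\Os(\e)$. The second condition holds in particular when $\bar v-\rho=O(\e^3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose $m=\sup\rho/\Phi(r)>A/c_0$. Then \eqref{barrier} gives
\[
\rho\le m\Phi(r)-(mc_0-A)(1+r)^{-2}.
\]
Along a sequence on which $\rho/\Phi(r)\to m$, the value of $r$ stays bounded, because $\rho$ is bounded and $m>0$. This contradicts the last inequality.

(ii) The functions $\K^j[1]$ decrease to a fixed point of $\K$, which is zero by (i). Since $|\overline{\ue^{-\sigma}\gamma}|\le(1-\K[1])\sup|\gamma|$, telescoping gives
\begin{equation}\label{series}
\sum_{j\ge k}\big|\K^j[\overline{\ue^{-\sigma}\gamma}]\big|\le\K^k[1]\sup|\gamma| .
\end{equation}
Hence $\bar u=\sum_{j\ge0}\K^j[\overline{\ue^{-\sigma}\gamma}]$ solves the average of \eqref{mild}, and \eqref{mild} then defines $u$. The bounds follow from (i), with $A=0$, applied to $\bar u-\sup\gamma$ and $\inf\gamma-\bar u$. The averages of two solutions differ by at most $C\K^j[1]$ for every $j$, which proves uniqueness. This also applies to solutions defined almost everywhere, since in our problems $\K$ maps null functions to null functions.

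(iii) We have $\bar u-\rho=\K[\bar u-\rho]+(\bar v-\rho)$, and \eqref{defect} gives $|\bar v-\rho|\le A(1+r)^{-2}$ with $A=\Os(\e)$. By (i), $|\bar u-\rho|\le CA|\ln\e|$. Finally, $u-v=\T[\bar u-\rho]$.
\end{proof}

\subsection{Diffusive Limit}

\subsubsection{Analysis of Exit Times}

Stopping a characteristic at $s=\Lambda$ changes \eqref{mild} by $O(\e^3)$, so we work with $s_i=\min\{\sigma_i,\Lambda\}$.

\begin{lemma}\label{lem:exit}
For $0\le\eta\le2\Lambda$ and $i=1,2$, we have $s_i\le s_0$ and
\begin{align}
0\le\eta_0(s)-\eta_i(s)&\le C\e s^2\quad(0\le s\le s_i),\label{e1}\\
|\mu|(s_0-s_i)&\le C\e\Lambda^2,\label{e2}\\
|s_1-s_2|&\le C\e\Lambda^2.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
Continue $\eta_1,\eta_2$ through zero to all of $[0,\Lambda]$ by the same formulas. Then $|\eta_i|\le3\Lambda<L$, so no reflection occurs. Also, $\eta_i(0)=\eta$, $\eta_i'(0)=-\mu$, and
\[
\eta_1''=\e\nabla^2d(x-\e sw)[w,w]\le0,\qquad \eta_2''=F\cos^2\phi_2\le0 .
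\]
Since $|x-\e sw-y|+|\phi_2(s)-\phi|\le C\e\Lambda$, (F1) shows that
\begin{equation}\label{accel}
\eta_i''=-\e\cos^2\phi\left(\frac{\sin^2\psi}{R_1}+\frac{\cos^2\psi}{R_2}\right)+O(\e^2\Lambda),\qquad i=1,2 .
\end{equation}
This gives \eqref{e1} and $s_i\le s_0$.

To prove \eqref{e2}, assume $s_i<s_0$. Then $\eta_i(s_i)=0$, so $\eta-\mu s_i\le C\e s_i^2$. If $\mu>0$, we conclude from $\mu s_0\le\eta$. If $\mu<0$, then $s_i>0$ and hence $|\mu|\le C\e\Lambda$, which also suffices.

For $|\mu|\ge\frac12$, \eqref{e3} follows from \eqref{e2}. For $|\mu|\le\frac12$, positive curvature and \eqref{accel} give $\eta_1'',\eta_2''\le-2c\e$. Let $\{i,j\}=\{1,2\}$ and $s_i<s<s_j$. Then $\eta_i(s)\le0$ by concavity, while $\eta_j$ is nonnegative at $0$ and $s_j$. Therefore, by \eqref{accel},
\[
c\e s(s_j-s)\le\eta_j(s)\le\eta_j(s)-\eta_i(s)\le C\e^2\Lambda s^2 .
\]
Divide by $\e s$ and let $s\downarrow s_i$.
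\end{proof}

\subsubsection{Analysis of Boundary Layer}

For $\eta\le2\Lambda$, define three profiles which differ only in the exit time:
\[
P_i(y,\eta,w)=\ue^{-s_i}g(y,w)+\int_0^{s_i}\ue^{-s}q_y(\eta-\mu s)\ud s,\qquad i=0,1,2 .
\]
Clearly $|P_i-P_j|\le C\min\{1,|s_i-s_j|\}$, and $P_0=f^0_y+O(\e^3)$ by \eqref{mild}. Thus \eqref{e2} yields $|\bar P_i-\bar P_0|\le C\omega(\e\Lambda^2)$. Together with \eqref{e3}, this gives
\begin{equation}\label{P}
\bar P_i=q_y(\eta)+\Os(\e),\qquad P_1=P_2+\Os(\e).
\end{equation}

\begin{lemma}\label{lem:layer}
We have $f^\e_y=P_2+\Os(\e)$ for $\eta\le2\Lambda$, and $f^\e_y=D_0(y)+\Os(\e)$ for $2\Lambda\le\eta\le L$. In particular, $D=D_0+\Os(\e)$, and $\uu=\Os(\e)$ for $\eta\ge2\Lambda$.
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:rem}(iii) to \eqref{milne} with $r=\eta$ and $\rho=q_y$.

Let $\eta\le2\Lambda$. For $s\le s_2$, \eqref{q} and \eqref{e1} give $q_y(\eta_2(s))=q_y(\eta-\mu s)+\Os(\e)$. If $\sigma_2\le\Lambda$, the velocity at exit is within $C\e\Lambda$ of $w$, so $\gamma=g(y,w)+\Os(\e)$. Hence $v=P_2+\Os(\e)$, and $\bar v-\rho=\Os(\e)$ by \eqref{P}.

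Let $\eta\ge2\Lambda$. Then $\eta_2(s)\ge\Lambda$ for $s\le\Lambda$. By \eqref{q}, both $v$ and $\rho$ equal $D_0(y)+O(\e^3)$.

So \eqref{defect} holds, and $f^\e_y=v+\Os(\e)$. The last assertions follow because $D(y)$ is a weighted mean of $f^\e_y(L,\cdot)$.
\end{proof}

\subsubsection{Analysis of Interior Solution}

Given $y\in\p\Omega$, take orthonormal coordinates $\xi$ centered at $y$ in which $0<\xi_3<\ell$ on $\Omega$. Put
\[
\Psi_y=|\ln\e|\sum_{k=1}^2\operatorname{Re}(\xi_3+\mathrm i\xi_k)^\alpha+\xi_3(\ell-\xi_3),\qquad \alpha=1-\frac1{|\ln\e|}.
\]
The sum is harmonic. Since $\cos\frac{\pi\alpha}2\ge1-\alpha$, it lies between $(1-\alpha)|\xi|^\alpha$ and $2|\xi|^\alpha$. Since $\e^{\alpha-1}=\ue$, we also have $|\xi|^\alpha\le\ue(|\xi|+\e)$. Hence
\begin{equation}\label{Psi}
-\Delta\Psi_y=2,\qquad \Psi_y(x)\ge c|x-y|,\qquad \Psi_y(x)=\Os(|x-y|+\e).
\end{equation}

\begin{lemma}\label{lem:int}
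For all $x\in\Omega$ and $y\in\p\Omega$, we have $U_0(x)-D_0(y)=\Os(|x-y|+\e)$. Moreover, $\nabla U_0(x)=\Os(1)$ if $d(x)\ge\e$.
\end{lemma}

\begin{proof}
As $D_0$ is Lipschitz, comparison gives $|U_0-D_0(y)|\le C\Psi_y$. For $d(x)\ge\e$, the oscillation of $U_0$ on $B(x,d(x))$ is therefore $\Os(d(x))$. Now use (F3).
\end{proof}

\subsubsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
Existence and uniqueness follow from Lemma \ref{lem:barrier} and Theorem \ref{thm:rem}(ii). The functions $\uu$ and $U$ are well-defined by Theorem \ref{thm:milne} and (F2). Let $v=\ue^{-\sigma}\gamma+\T[\rho^\e]$. By Lemma \ref{lem:int} and \eqref{q},
\begin{equation}\label{overlap}
\rho^\e=q_y(\eta)+\Os(\e)\ \text{ for }\eta\le3\Lambda,\qquad
\rho^\e=U_0+O(\e^3)\ \text{ for }\eta\ge\Lambda .
\end{equation}

\step{Step 1: Estimates for $\eta\le2\Lambda$.}
For $s<s_1$, the point $x-\e sw$ has normal variable $\eta_1(s)\le3\Lambda$, and its nearest boundary point is within $6\e\Lambda$ of $y$. So \eqref{overlap}, \eqref{q} and \eqref{e1} give
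\[
\rho^\e(x-\e sw)=q_y(\eta-\mu s)+\Os(\e).
\]
If $\sigma_1\le\Lambda$, then also $\gamma=g(x-\e\sigma_1w,w)=g(y,w)+\Os(\e)$. Hence $v=P_1+\Os(\e)$, and $\bar v-\rho^\e=\Os(\e)$ by \eqref{P}.

\step{Step 2: Estimates for $\eta\ge2\Lambda$.}
Here \eqref{overlap} gives
\[
v=\int_0^\Lambda\ue^{-s}U_0(x-\e sw)\ud s+O(\e^3).
\]
The mean value property yields $\bar v-\rho^\e=O(\e^3)$. The gradient bound in Lemma \ref{lem:int} yields $v=U_0+\Os(\e)$.

\step{Step 3: Synthesis.}
By Theorem \ref{thm:rem}(iii), $u^\e=v+\Os(\e)$. By Lemma \ref{lem:layer} and the maximum principle, $U=U_0+\Os(\e)$. In particular, $U-D(y)=\Os(\e)$ for $\eta\le2\Lambda$. Using Lemma \ref{lem:layer} once more, we obtain
\begin{equation}\label{final}
u^\e-U-\uu=\mathbf 1_{\{\eta\le2\Lambda\}}(P_1-P_2)+\Os(\e).
\end{equation}
By \eqref{P}, this is $\Os(\e)$.
\end{proof}

\begin{remark}\label{sharp1}
The power of $\e$ is optimal. For $g=x_1$ we have $U=x_1$ and $\uu=0$. Then $\R=u^\e-U$ satisfies $\R-\T[\bar\R]=-\e w_1(1-\ue^{-\sigma})$, so $\nm\R\ge c\e$.

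Positive curvature was used only for \eqref{e3}. Thus \eqref{final} holds in every bounded convex $C^3$ domain, with $1/R_k=0$ allowed. The theorem itself does not. Take $g=w_3^2$ and
\[
\Omega=\big\{(|x_1+1|-1)_+^4+(|x_2|-1)_+^4+(x_3-1)^2<1\big\}.
\]
Consider the open set where $-\e<x_1<0$, $|x_2|<1$, $0<x_3<\e^5$, $w_1<-\frac12$ and $-\e^4<w_3<0$. There $F=0$ and $\mu<0$, so $s_2=\Lambda$. But $x-4\e w\notin\overline\Omega$, so $s_1\le4$. Since $q_y(0)\ge\frac12\int_0^1\mu^2\ud\mu=\frac16$, we find $P_2-P_1\ge\frac16\ue^{-4}-o(1)$.
\end{remark}

\section{Unsteady Neutron Transport Equation}\label{sec3}

\subsection{Asymptotic Expansions}

Let $q_{t,y}$, $D_0(t,y)$, $f^\e_{t,y}$, $D(t,y)$ and $P_i$ be the steady objects built from $g(t,\cdot)$. Then \eqref{q}, \eqref{P} and Lemma \ref{lem:layer} hold uniformly in $t$. By linearity and Theorem \ref{thm:rem}(ii), the first four objects are Lipschitz in $t$, uniformly in the other variables and in $\e$. By \eqref{compat}, all four equal $\bar h(y)$ at $t=0$. In particular, the data in \eqref{heat} are continuous on the parabolic boundary, and
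\begin{equation}\label{smallt}
|q_{t,y}-D_0(t,y)|+|\uu|\le Ct .
\end{equation}
Let $U_0$ solve \eqref{heat} with $D_0$ in place of $D$, and define $\rho^\e(t,x)$ by \eqref{ansatz}. The maximum principle again gives $U=U_0+\Os(\e)$.

\subsection{Remainder Estimate}

Equation \eqref{unsteady} takes the form \eqref{mild} with
\[
z=(t,x),\qquad z(s)=(t-\e^2s,x-\e sw),\qquad \sigma=\min\{\sigma_1,\tau\}.
\]
Here $\gamma$ is the value of $g$ or of $h$ at $(z(\sigma),w)$.

\begin{lemma}\label{lem:barrier2}
The function $r=\min\{\eta,\sqrt\tau\}$ satisfies \eqref{barrier} with an absolute constant $c_0>0$.
\end{lemma}

\begin{proof}
Where $r=\eta$, use $\K[\Phi(r)]\le\K[\Phi(\eta)]$ and Lemma \ref{lem:barrier}. Where $r=\sqrt\tau$, the derivative of $\Phi(\sqrt{\,\cdot\,})$ on $(0,\tau)$ is at least $\frac12(1+r)^{-2}$. Hence
\[
\Phi(r)-\K[\Phi(r)]\ge\int_0^\tau\ue^{-s}\big(\Phi(\sqrt\tau)-\Phi(\sqrt{\tau-s})\big)\ud s+2\ue^{-\tau}
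\ge\frac1{(1+r)^2}\int_0^\infty\ue^{-s}\min\Big\{\frac s2,2\Big\}\ud s .\qedhere
\]
\end{proof}

Since $r\le\ell/\e$ at all times, every part of Theorem \ref{thm:rem} applies to \eqref{unsteady}.

\subsection{Diffusive Limit}

\subsubsection{Analysis of Interior Solution}

\begin{lemma}\label{lem:int2}
Let $h$ be Lipschitz. For all $t>0$, $x\in\Omega$ and $y\in\p\Omega$,
\begin{equation}\label{int2}
U_0(t,x)-D_0(t,y)=\Os(|x-y|+\e),\qquad |U_0(t,x)-\bar h(x)|\le C\sqrt t .
\end{equation}
If $r(t,x)\ge1$ and $1\le j+k\le3$, then $\p_t^j\nabla^kU_0=\Os\big((\e r)^{1-2j-k}\big)$ in the cylinder $Q_{\e r/2}$ at $(t,x)$.
\end{lemma}

\begin{proof}
The function $m(t)=\e^{-1}\int_t^{t+\e}D_0(t',y)\ud t'$ is $C^1$, with $|m'|\le C$ and $|m-D_0(t,y)|\le C\e$. On the parabolic boundary, $|U_0-m|\le C(|x-y|+\e)$. Since $(\p_t-\frac13\Delta)\Psi_y=\frac23$, comparison gives $|U_0-m|\le C(\Psi_y+\e)$. By \eqref{Psi}, this proves the first bound.

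For the second, we may assume $t\le1$ because $U_0$ is bounded. The function
\[
V(t',x')=\sqrt t+\frac{|x'-x|^2+2t'}{\sqrt t}
\]
solves the heat equation in \eqref{heat} and dominates $|x'-x|+t'$. So $|U_0-\bar h(x)|\le CV$ on the parabolic boundary, hence everywhere. Evaluate at $(t,x)$.

Finally, $\e r=\min\{d(x),\sqrt t\}$. The oscillation of $U_0$ on $Q_{\e r}$ is $\Os(\e r)$: use the first bound if $\e r=d(x)$, and the second if $\e r=\sqrt t$. Now apply (F3).
\end{proof}

\subsubsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{main2}]
Theorem \ref{thm:rem}(ii) gives existence and uniqueness. In Steps 1--4 we assume that $h$ is Lipschitz. Put $v=\ue^{-\sigma}\gamma+\T[\rho^\e]$. By \eqref{int2}, \eqref{overlap} holds at each time.

\step{Step 1: Estimates for $\tau\le4\Lambda^2$.}
The whole characteristic stays within $4\e\Lambda^2$ of $x$. By \eqref{smallt} and \eqref{int2}, $\rho^\e=\bar h(x)+\Os(\e)$ along it. By the first equality in \eqref{compat}, $\gamma=h(x,w)+\Os(\e)$. Hence
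\[
v=\bar h(x)+\ue^{-\sigma}(h-\bar h)(x,w)+\Os(\e).
\]
If $\sigma<\tau$, the characteristic ends on $\Gamma^-$, where $h-\bar h$ vanishes, so $(h-\bar h)(x,w)=\Os(\e)$. We may therefore replace $\sigma$ by $\tau$. This gives $v=U_0+\ui+\Os(\e)$ and $\bar v-\rho^\e=\Os(\e)$.

\step{Step 2: Estimates for $\tau\ge4\Lambda^2$ and $\eta\le2\Lambda$.}
Now $\min\{\sigma,\Lambda\}=s_1$. For $s\le\Lambda$, replacing $t-\e^2s$ by $t$ in $q$ and $g$ costs $\Os(\e^2)$. Step 1 of the steady proof then gives $v=P_1+\Os(\e)$ and $\bar v-\rho^\e=\Os(\e)$.

\step{Step 3: Estimates for $r\ge2\Lambda$.}
By \eqref{overlap}, $v=\int_0^\Lambda\ue^{-s}U_0(z(s))\ud s+O(\e^3)$. For $s\le\Lambda$ we have $z(s)\in Q_{\e r/2}$, so Lemma \ref{lem:int2} and Taylor's formula at $(t,x)$ give
\[
U_0(z(s))=U_0-\e s\,w\cdot\nabla U_0-\e^2s\,\p_tU_0+\tfrac12\e^2s^2\nabla^2U_0[w,w]+\Os(\e r^{-2}).
\]
Thus $v=U_0+\Os(\e)$. Since $\bar w=0$ and $\overline{w\otimes w}=\frac13I$, we also get
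\[
\bar v-\rho^\e=-\e^2\big(\p_tU_0-\tfrac13\Delta U_0\big)+\Os(\e r^{-2})=\Os(\e r^{-2}).
\]

\step{Step 4: Synthesis.}
We have verified \eqref{defect}, so $u^\e=v+\Os(\e)$. In the region of Step 1, $\uu=\Os(\e^2)$ by \eqref{smallt}, and hence $\R=\Os(\e)$. In the other two regions, $\ui=O(\e^3)$ and \eqref{final} follows as before. Therefore $\nm\R=\Os(\e)$.

\step{Step 5: Continuous Initial Data.}
Let $H$ be a Lipschitz extension to $\overline\Omega$ of the boundary function $\bar h(y)=g(0,y,-\nu(y))$. On a compact metric space, a continuous function vanishing on a given set is a uniform limit of Lipschitz functions vanishing on that set. So we can choose Lipschitz $a_j(x)\to\bar h-H$ vanishing on $\p\Omega$, and Lipschitz $b_j(x,w)\to h-\bar h$ vanishing on $\Gamma^-$. Let $\zeta(x,w)$ be the distance to $\Gamma^-$, and note that $\bar\zeta>0$ on $\overline\Omega$. Then
\[
h_j=H+a_j+b_j-\bar b_j\,\zeta/\bar\zeta
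\]
is Lipschitz, satisfies \eqref{compat} with the same $g$, and tends uniformly to $h$. By the maximum principles, replacing $h$ by $h_j$ changes $\R$ by at most $4\nm{h-h_j}$. Letting $\e\to0$ and then $j\to\infty$ shows that $\nm\R\to0$.

\step{Step 6: Exponential Decay.}
Place the origin in $\Omega$, and set
\[
M=1+(1+\ell)^2,\qquad \lambda=\min\{K,2/M\},\qquad W=\ue^{-\lambda t}\big(M-|x-\e w|^2\big)\ge\ue^{-\lambda t}.
\]
A direct computation gives
\[
\e^2\p_tW+\e w\cdot\nabla_xW+W-\bar W=\e^2\big(2\ue^{-\lambda t}-\lambda W\big)\ge0 .
\]
Choose $C$ so that $CW$ dominates the absolute value of the data. Integration along characteristics gives $\pm u^\e-CW\le\T[\pm\bar u^\e-C\bar W]$. Averaging and using Theorem \ref{thm:rem}(i) with $A=0$, we get $|\bar u^\e|\le C\bar W$, and then $|u^\e|\le CW$.

Next, $|D|+|\uu|\le C\ue^{-Kt}$ by Theorem \ref{thm:rem}(ii). Comparison with $C\ue^{-\lambda t}(M-|x|^2)$ then gives $|U|\le C\ue^{-\lambda t}$. The same bound holds for $\ui$ because $\lambda\le1$. Thus $|\R|\le C\ue^{-\lambda t}$, and with $K_0=\lambda/2$,
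\[
\nm{\ue^{K_0t}\R}\le C\nm\R^{1/2}.
\]
Steps 4 and 5 now give the remaining assertions.
\end{proof}

\begin{remark}\label{sharp2}
The data $h=w_1$, $g=\ue^{-t}w_1$ satisfy the first equality in \eqref{compat} but not the second. The second is necessary. On $\mathbb R^+\times\Gamma^-$ we have $u^\e=g=U+\uu$, so the trace of $\R$ is $-\ui$. Hence $\nm\R\ge\sup_{\Gamma^-}|h-\bar h|$ for every $\e$.

Continuity of $h$ gives no algebraic rate. Take $g=0$ and $h=a(x)b(w)$. Here $a\in C^\beta_c(\Omega)$ equals $|x-x_0|^\beta$ near $x_0$, with $0<\beta<1$. The function $b$ is continuous, with $\bar b=0$, $b(w_0)=1$ and $\theta=\overline{|b|}$ small. Then $U=\uu=0$, and
\[
\R=\ue^{-\tau}\big(a(x-\e\tau w)-a(x)\big)b(w)+\T[\bar\R].
\]
For $\tau\le1$ we have $\K[1]\le1-\ue^{-1}$, so averaging gives $|\bar\R|\le C\theta\e^\beta$ there. Looking near $(\tau,x,w)=(1,x_0,w_0)$, we find $\nm\R\ge(\ue^{-1}-C\theta)\e^\beta$.
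\end{remark}

\section{Milne Problems with and without Geometric Correction}\label{sec4}

\subsection{Well-Posedness}

\begin{theorem}\label{thm:milne}
Problems \eqref{milne} and \eqref{flat} have unique bounded solutions, which lie between the infimum and the supremum of the in-flow data. The function $D$ is continuous on $\p\Omega$.
\end{theorem}

\begin{proof}
The first assertion follows from \eqref{concave}, Lemma \ref{lem:barrier} and Theorem \ref{thm:rem}(ii).

For the second, fix $\e$. By (F1), $F\cos^2\phi=\e\nabla^2d(y-\e\eta\nu)[w,w]$. So the characteristic equations depend continuously on $y$, whichever principal directions are chosen. Fix $(y,\eta)$, and discard the velocities with $\mu\in\{0,\pm1\}$ and those whose characteristic is tangent to $\eta=L$. This removes finitely many $\phi$ for each $\psi$. Every remaining characteristic is reflected at most once, transversally, and exits transversally. For these velocities, $\eta_2(s)$, $\sigma_2$ and $\gamma$ are therefore continuous at $(y,\eta)$.

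By dominated convergence, $\overline{\ue^{-\sigma}\gamma}$ belongs to $C(\p\Omega\times[0,L])$, and $\K$ preserves this space. By Dini's theorem, $\K^k[1]\to0$ uniformly. So \eqref{series} shows that $\bar f^\e_y(\eta)$ is continuous. Inserting \eqref{mild} into \eqref{layer} and using dominated convergence again, we see that $D$ is continuous.
\end{proof}

\subsection{Decay and Regularity of the Flat Layer}

\begin{theorem}\label{thm:flat}
If $g$ is Lipschitz, then $q_y=\bar f^0_y$ satisfies \eqref{q} with an absolute $\kappa>0$ and a Lipschitz function $D_0$. The constants depend only on $\Omega$ and the Lipschitz norm of $g$.
\end{theorem}

\begin{proof}
We write $f=f^0_y$ and $q=q_y$.

\step{Step 1: Exponential Decay.}
For \eqref{flat}, the substitution $\eta'=\eta-\mu s$ gives
\[
\K[\rho](\eta)=\int_0^\infty J(|\eta-\eta'|)\rho(\eta')\ud\eta',\qquad
J(a)=\frac12\int_0^1\ue^{-a/\mu}\frac{\mathrm d\mu}\mu ,
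\]
where $J$ is positive and decreasing. Let $I_a$ be the smallest closed interval containing all values of $f$ on $\{\eta\ge a\}$. We claim that
\[
|I_{a+1}|\le(1-c_1)|I_a|,\qquad c_1=\tfrac12(1-\ue^{-1})J(1).
\]
The translate $f(a+\cdot,w)$ solves the flat problem with in-flow data $f(a,w)$, and constants are solutions. So we may assume $a=0$ and $I_0=[0,1]$. Replacing $f$ by $1-f$ if necessary, we may also assume $\int_0^1q\ge\frac12$. Then $q\ge\K[q]\ge\frac12J(1)$ on $[0,1]$. By \eqref{mild},
\[
f(1,w)\ge\tfrac12(1-\ue^{-1/\mu})J(1)\ge c_1\quad\text{for }\mu>0 .
\]
The maximum principle for $f(1+\cdot,w)$ gives $I_1\subset[c_1,1]$, which proves the claim. The nested intervals $I_a$ thus shrink exponentially to a point $D_0(y)$, and $q(\eta)\in I_\eta$.

\step{Step 2: Normal Variable.}
The equation gives $|\mu\,\p_\eta f|\le2\sup|g|$. Hence $|f(\eta,w)-f(\eta',w)|\le C\min\{1,|\eta-\eta'|/|\mu|\}$. Averaging yields $|q(\eta)-q(\eta')|\le C\omega(|\eta-\eta'|)$.

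\step{Step 3: Tangential Variable.}
Choose a rotation $S$ with $S\nu(y)=\nu(y')$ and $|S-I|\le C|y-y'|$. Then $f^0_{y'}(\eta,Sw)$ has average $q_{y'}$ and solves the flat problem at $y$ with in-flow data $g(y',Sw)$. These data differ from $g(y,w)$ by at most $C|y-y'|$. The maximum principle gives $|q_y-q_{y'}|\le C|y-y'|$. Letting $\eta\to\infty$ gives the same bound for $D_0$.
\end{proof}

\end{document}
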